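\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prelem}{Theorem}
\renewcommand{\theprelem}{\Alph{prelem}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Exact bounds for bootstrap percolation in high-dimensional tori and grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact size of the smallest percolating set for $r$-neighbour bootstrap percolation in every Cartesian product of sufficiently many trees, cycles and complete graphs of bounded order. This covers tori, grids and Hamming graphs, and for the hypercube it answers a question of Morrison and Noel for every $r$. The lower bound comes from the polynomial method of Hambardzumyan, Hatami and Qian for the bond process. We show that this method is sharp, and yields a closed formula, for all products of chordal graphs and cycles in every dimension.
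\end{abstract}

\section{Introduction}

A bootstrap process describes an infection that spreads through a graph by a local rule. Its basic extremal problem is to find the smallest initial infection that \emph{percolates}, that is, eventually reaches everything.

In the \emph{$r$-neighbour process}~\cite{CLR}, a vertex becomes infected when it has at least $r$ infected neighbours. In the \emph{$r$-bond process}, an edge becomes infected when one of its ends meets at least $r$ infected edges. Write $m(G,r)$ and $m_e(G,r)$, respectively, for the minimum sizes of percolating sets in a graph $G$. Infecting $\min\{r,\deg(v)\}$ edges at each vertex $v$ of a percolating set of vertices shows that
\begin{equation}\label{eq:lower}
m(G,r)\ge \left\lceil \frac{m_e(G,r)}{r}\right\rceil .
\end{equation}

Morrison and Noel~\cite{MN} computed $m_e(G,r)$ for grids, and used \eqref{eq:lower} to find the asymptotics of $m(Q_d,r)$ for the hypercube $Q_d$. Hambardzumyan, Hatami and Qian~\cite{HHQ} then introduced a polynomial method that gives recursive formulas for $m_e(G,r)$ in both tori and grids. The method was applied to Hamming graphs in~\cite{BMT,MMT}. Morrison and Ogden~\cite{MO} applied it to products of stars, to products of certain theta graphs, and to products with an arbitrary tree under a minimum degree condition on the other factor.

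Much less is known about $m(G,r)$. Morrison and Noel asked whether \eqref{eq:lower} is an equality for $G=Q_d$ whenever $d$ is large in terms of $r$. This holds for $r=2$~\cite{BB} and $r=3$~\cite{MN}. For $r=4$, Noel~\cite{Noel} recently proved it when $d\equiv 0,4 \pmod 6$, and came within $O(d)$ for all $d$. For general $r$, a construction based on approximate Steiner systems (see~\cite{BBMR}) matches the leading term $d^{r-1}/r!$. Its refinement by B\'erczi and Wagner~\cite{BW} still differs from the lower bound in the term of order $d^{r-2}$; see~\cite{Noel}. For Hamming graphs the leading term was found in~\cite{MMT}.

Our main result (Theorem~\ref{thm:main}) is that
$$m(G,r)=\left\lceil \frac{m_e(G,r)}{r}\right\rceil$$
whenever $G$ is a product of $d\ge d_0(r,n)$ trees, cycles and complete graphs, each with between $2$ and $n$ vertices. In particular the question of Morrison and Noel has a positive answer for every $r$, and the same is true of tori and grids with bounded sides. We first evaluate the right-hand side, by giving a closed formula for $m_e(G,r)$ in every dimension for a class of products that includes all products of chordal graphs and cycles (Theorem~\ref{thm:bond}). This formula solves the recursions of~\cite{HHQ} for tori and grids, and covers products of arbitrary trees with no degree condition.

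\subsection{Notation}
We write $[d]=\{1,\ldots,d\}$ and $t_+=\max\{t,0\}$, and $[z^j]f$ is the coefficient of $z^j$ in $f$. For a set $X$ we abbreviate $X\cup\{a\}$ and $X\setminus\{a\}$ to $X+a$ and $X-a$. The Cartesian product of graphs is denoted by $\square$. Given an ordering of the vertices of a graph, $\beta(v)$ is the number of neighbours of $v$ that precede it.

\section{Polynomials and Cartesian Products}

We begin by removing the degree restrictions from the vector space of~\cite{HHQ}.

\begin{definition}
Let $c:E\to\mathbb{R}$ be a proper edge colouring of a graph $G=(V,E)$. Let $U_{G,c}$ be the $\mathbb{R}[x]$-module of all vectors $(p_v\in\mathbb{R}[x]:v\in V)$ with $p_u(c_{uv})=p_v(c_{uv})$ for every edge $uv$. Let $U^r_{G,c}$ consist of those vectors in which every $p_v$ has degree less than $r$, and $W^r_{G,c}$ of those in which every $p_v$ has degree less than $\min\{r,\deg(v)\}$.

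An ordering of $V$ is \emph{tight} if for some $c$ there are vectors $P^v\in U_{G,c}$, $v\in V$, linearly independent over $\mathbb{R}[x]$, such that all entries of $P^v$ have degree at most $\beta(v)$.
\end{definition}

\begin{prelem}[{\cite[Theorem 2]{HHQ}}]\label{thm:HHQ}
For every graph $G$, proper edge colouring $c$ and integer $r\ge0$, we have $m_e(G,r)\ge\dim W^r_{G,c}$.
\end{prelem}

A tight ordering makes this bound sharp for all $r$ at once.

\begin{theorem}\label{thm:tight}
If $G$ has a tight ordering, with colouring $c$, then for every $r\ge0$,
$$m_e(G,r)=\dim W^r_{G,c}=\sum_v (r-\beta(v))_+-\sum_v (r-\deg(v))_+ .$$
\end{theorem}
\begin{proof}
At each vertex $v$ infect $(\min\{r,\deg(v)\}-\beta(v))_+$ edges to later neighbours. By induction along the ordering, all edges at $v$ become infected. The number of edges chosen at $v$ equals $(r-\beta(v))_+-(r-\deg(v))_+$, so $m_e(G,r)$ is at most the stated expression.

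The vectors $x^jP^v$ with $0\le j<r-\beta(v)$ are linearly independent over $\mathbb{R}$, so $\dim U^r_{G,c}\ge\sum_v(r-\beta(v))_+$. Reducing each $p_v$ modulo $\prod_{u:uv\in E}(x-c_{uv})$ is a linear map $U^r_{G,c}\to W^r_{G,c}$ whose kernel has dimension $\sum_v(r-\deg(v))_+$. Hence $\dim W^r_{G,c}$ is at least the stated expression, and Theorem~\ref{thm:HHQ} completes the proof.
\end{proof}

\begin{proposition}\label{prop:product}
If $G$ and $H$ have tight orderings, then the lexicographic ordering of $G\square H$ is tight, and $\beta(u,v)=\beta(u)+\beta(v)$.
\end{proposition}
\begin{proof}
The identity is clear. Let $P^u$ and $Q^v$ be the vectors for $G$ and $H$. Translating the colours of $H$, and the variable in the $Q^v$, we may assume that no colour is used in both graphs. The two colourings then induce a proper colouring of $G\square H$. The vector with entry $P^u_{u'}Q^v_{v'}$ at $(u',v')$ satisfies every edge condition and has degree at most $\beta(u)+\beta(v)$. These vectors are independent, since a Kronecker product of nonsingular matrices over $\mathbb{R}(x)$ is nonsingular.
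\end{proof}

The next proposition supplies the factors. Part (a) applies to trees, cycles and the theta graphs of~\cite{MO}, and part (b) to all chordal graphs. The vectors in (b) are adapted from a known basis for the logarithmic derivations of a chordal graphic arrangement~\cite{ST}.

\begin{proposition}\label{prop:examples}
An ordering is tight if either
\begin{enumerate}
\item[(a)] every vertex but the first has one or two earlier neighbours, or
\item[(b)] the earlier neighbours of every vertex form a clique.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases we will have $P^w_w\ne0$ and $P^w_v=0$ for all $v$ preceding $w$, which gives independence. Let $K$ be the set of earlier neighbours of $w$.

(a) Take any proper colouring. If $w$ is first, let $P^w$ be the all-ones vector. Otherwise put $P^w_w=\prod_{u\in K}(x-c_{uw})$, with zeros before $w$. Each later entry, taken in turn, has at most two values prescribed by the earlier entries, so it can be chosen of degree at most $1\le\beta(w)$.

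(b) Take distinct reals $\lambda_v$ and put $c_{uv}=\lambda_u+\lambda_v$. Let $D$ be the component of $G-K$ containing $w$, and put
$$P^w_v=\prod_{u\in K}(\lambda_v-\lambda_u)(x-\lambda_v-\lambda_u)\quad (v\in D),\qquad P^w_v=0\quad(v\notin D).$$
On an edge $vv'$ inside $D$ both entries take the value $\prod_{u\in K}(\lambda_v-\lambda_u)(\lambda_{v'}-\lambda_u)$. An edge leaving $D$ ends in $K$, and there both take the value $0$.

It remains to show that $w$ is the first vertex of $D$. If not, take a shortest path in $D$ from $w$ to an earlier vertex. It has interior vertices, and they all come after $w$. The latest of them has two earlier neighbours on the path. These are adjacent, which contradicts minimality.
\end{proof}

Since $(r-j)_+=[z^{r-1}]\,z^j/(1-z)^2$, the last three results combine to give the following.

\begin{theorem}\label{thm:bond}
Let $G=G_1\square\cdots\square G_d$, where each $G_i$ has a tight ordering; for example, each $G_i$ may be any chordal graph or cycle. Put $B_i(z)=\sum_{v\in V(G_i)}z^{\beta(v)}$ and $D_i(z)=\sum_{v\in V(G_i)}z^{\deg(v)}$. Then for every $r\ge1$,
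$$m_e(G,r)=[z^{r-1}]\ \frac{\prod_{i=1}^d B_i(z)-\prod_{i=1}^d D_i(z)}{(1-z)^2}.$$
\end{theorem}

For a tree, a cycle and a complete graph on $a$ vertices, the polynomial $B_i$ is respectively
\begin{equation}\label{eq:B}
1+(a-1)z,\qquad 1+(a-2)z+z^2,\qquad 1+z+\cdots+z^{a-1}.
\end{equation}

\section{Tori and Grids}

We now turn to the $r$-neighbour process.

\begin{theorem}\label{thm:main}
For all $r\ge1$ and $n\ge2$ there is $d_0$ with the following property. Let $d\ge d_0$ and $G=G_1\square\cdots\square G_d$, where each $G_i$ is a tree, a cycle or a complete graph with between $2$ and $n$ vertices. Then, with $B_i$ as in \eqref{eq:B},
$$m(G,r)=\left\lceil\frac{m_e(G,r)}{r}\right\rceil=\left\lceil\frac1r\,[z^{r-1}]\,\frac{\prod_{i=1}^dB_i(z)}{(1-z)^2}\right\rceil .$$
\end{theorem}

The case $r=1$ is trivial, so let $r\ge2$ and put $k=r-1$. We argue by contradiction along a sequence of counterexamples with $d\to\infty$. All asymptotic notation refers to this sequence, with $r$ and $n$ fixed. As $G$ has minimum degree at least $d\ge r$, Theorems~\ref{thm:tight} and~\ref{thm:bond} give the second equality and
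$$M:=m_e(G,r)=\sum_x(r-\beta(x))_+ .$$
By \eqref{eq:lower}, it suffices to find a percolating set of at most $\lceil M/r\rceil$ vertices, which we call \emph{seeds}.

We regard $M$ as a total deficit of infected neighbours, of which each seed has to cover $r$ units. We first move the whole deficit to vertices with exactly $k$ nontrivial coordinates. Most of it is then covered by approximate designs, as in the construction in~\cite{BBMR}, except that the blocks must now act in a consistent order. What remains is moved around by the exchange in Lemma~\ref{lem:spread}(d) until an exact design can cover it. Correcting divisibility with a sparse family of small configurations is a standard idea in design theory; see~\cite{GKLO}.

\subsection{Cells}

Fix a \emph{root} $o$ in each $G_i$ and partition the other vertices into a sequence of cliques, called \emph{bags}:
\begin{itemize}
\item in a tree, the bags are single vertices, listed by increasing distance from $o$;
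\item in a cycle $ov_1\cdots v_s$, they are $\{v_1\},\ldots,\{v_{s-2}\},\{v_{s-1},v_s\}$;
\item in a complete graph there is just one bag.
\end{itemize}
Every non-root vertex has exactly one neighbour that is the root or lies in an earlier bag. We call it the \emph{parent}. Listing the root and then the bags, each in any order, gives a tight ordering by Proposition~\ref{prop:examples}.

Give the bags of $G_i$ consecutive increasing \emph{weights} $w(a)\in\{0,\ldots,n-1\}$, in such a way that the weight $i \bmod n$ occurs. Then each weight occurs in at least $\lfloor d/n\rfloor$ factors, and a bag of weight $0$ is the first bag of its factor.

A \emph{$j$-face} is a $j$-subset of $[d]$. A \emph{$j$-cell} $X$ is a set of $j$ bags from distinct factors. Its face is the set of indices of these factors, and its weight $w(X)$ is the sum of the weights of its bags. The \emph{facets} of $X$ are the cells $X-a$ with $a\in X$. Set operations on cells always refer to sets of bags.

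A vertex $x$ of $G$ \emph{lies in} $X$ if its coordinates in these factors belong to the bags of $X$ and its other coordinates are roots. We then say that $x$ is on the face of $X$ and on \emph{level} $j$. It has $j$ \emph{parents}, each obtained by replacing one non-root coordinate with its parent. A cell is infected if all its vertices are. If $x_i$ is the root, then $x+i$ denotes the vertex obtained by changing $x_i$ to a fixed vertex of the first bag of $G_i$. Thus $x$ is a parent of $x+i$.

Write $X\preceq Y$ if for every bag of $X$ there is a bag of $Y$ in the same factor with at least the same weight. Write $X\prec Y$ if also $X\ne Y$. The parents of a vertex of $Y$ lie in cells $X\prec Y$. If $X\prec Y$ and $|X|=|Y|$, then $X$ and $Y$ have the same face and $w(X)<w(Y)$.

\begin{lemma}\label{lem:spread}
Suppose that all vertices on levels less than $k$ are infected.
\begin{enumerate}
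\item[(a)] If all $k$-cells $T\preceq X$ are infected, then $X$ becomes infected.
\item[(b)] If a $k$-cell $T$ has an infected vertex and all $k$-cells $T'\prec T$ are infected, then $T$ becomes infected.
\item[(c)] If an $r$-cell $S$ has an infected vertex and all $k$-cells $T\preceq S$ other than its facets are infected, then its facets become infected.
\item[(d)] Let $R$ be an $(r+1)$-cell with an infected vertex, let $a,b,c\in R$ be distinct, and define a set of $r$ cells by
$$\Gamma(R;a,b,c)=\{R-b-c\}\cup\{R-a-u: u\in R-a-c\}.$$
If all $k$-cells $T\preceq R$ outside $\Gamma(R;a,b,c)$ are infected, then those in $\Gamma(R;a,b,c)$ become infected.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows by induction along $\prec$, since a vertex above level $k$ has at least $r$ parents. In (b), every vertex of $T$ has $k$ infected parents, and the vertices of $T$ induce a connected graph.

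For (c), fix $a\in S$. Starting from the infected vertex, repeatedly replace the coordinate in the factor of $a$ by its parent, until it is the root. Each new vertex of this walk has $k$ parents in the other coordinates. Such a parent lies in a cell $X\preceq S$ that misses two bags of $S$. No facet of $S$ is $\preceq X$, so $X$ becomes infected by (a). Hence the infection runs along the walk and reaches $S-a$, and (b) applies.

For (d), the pairs $uu'$ with $R-u-u'\in\Gamma(R;a,b,c)$ form a tree on $R$. So those for which $R-u-u'$ is not yet infected form a forest. If this forest has an edge, let $u$ be a leaf and $uu'$ its edge. Walk from the infected vertex as before, in the factor of $u$. For each of the $k$ bags $t\in R-u-u'$, each new vertex has a parent in the factor of $t$, lying in a cell $X\preceq R$ that misses $u$ and $t$. The only $k$-subset of $R$ that can be $\preceq X$ is $R-u-t$, which is infected. So $X$ becomes infected by (a), and the infection reaches a vertex of $R-u$. Now (c), applied to $R-u$, infects $R-u-u'$. Repeating the argument removes every edge of the forest.
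\end{proof}

\subsection{Sparse families}

For $j\ge1$, a family of $j$-faces is \emph{sparse} if every $(j-1)$-face is contained in $o(d)$ of its members. Every $(j-s)$-face is then contained in $o(d^s)$ members, for $1\le s\le j$. A family of $j$-cells is sparse if the family of their faces is. Note that a bounded face carries only $O(1)$ cells and vertices.

\begin{lemma}\label{lem:select}
Let $Z_1,Z_2,\ldots$ be finitely many random families, each consisting of $O(1)$ $j$-faces. Suppose that every $j$-face $F$ has \emph{load} $\sum_t\Pr[F\in Z_t]\le\eta$, where $\eta=o(1)$. Then we can choose a possible value of each $Z_t$ so that these values are pairwise disjoint and their union is sparse.
\end{lemma}
\begin{proof}
Sample the $Z_t$ independently and put $s=\lceil\sqrt\eta\, d\rceil$. For every $(j-1)$-face $J$ contained in a member of $Z_t$, add to $Z_t$ a pair $(J,u)$, with $u\in[s]$ chosen uniformly and independently. The enlarged sets $Z'_t$ have size $O(1)$, and each pair has load at most $\eta d/s\le\sqrt\eta$. Hence for every $t$,
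$$\sum_{t'\ne t}\Pr[Z'_t\cap Z'_{t'}\ne\emptyset]=O(\sqrt\eta).$$
The event $Z'_t\cap Z'_{t'}\ne\emptyset$ is mutually independent of all such events that involve neither $t$ nor $t'$, and those that involve $t$ or $t'$ have total probability $o(1)$. By the Lov\'asz local lemma~\cite{AS}, the $Z'_t$ are pairwise disjoint with positive probability. In that case each $J$ lies in $O(s)=o(d)$ chosen faces.
\end{proof}

\subsection{The low levels}

We next move the whole deficit to level $k$.

\begin{proposition}\label{prop:low}
There are a sparse family $\cE$ of $k$-faces and a function $h$ from the vertices on these faces to $\{0,\ldots,r\}$ such that the following hold.
\begin{enumerate}
\item[(i)] $M=\sum_x h(x)+|\cT|$, where $\cT$ is the set of $k$-cells whose faces are not in $\cE$.
\item[(ii)] If every vertex $x$ on a face in $\cE$ is adjacent to at least $h(x)$ seeds on level $r$, then all vertices on levels less than $k$, and all vertices on faces in $\cE$, become infected.
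\end{enumerate}
\end{proposition}
\begin{proof}
To \emph{order} a cell is to choose an order on each of its bags. We do this separately for each cell. The \emph{earlier neighbours} of a vertex $x$ are then its parents, together with the vertices obtained by moving one coordinate to an earlier vertex of the same bag. Let $\beta(x)$ be their number. The sum of $(r-\beta(x))_+$ over a cell does not depend on how it is ordered. This sum is $1$ for a $k$-cell and $0$ for larger cells. Any prescribed vertex can be made \emph{first} in its cell, so that its only earlier neighbours are its parents.

When the cell of $x$ is ordered, we set $h(x)=(r-\beta(x))_+$. Certain vertices, called \emph{helpers}, will \emph{feed} some of their parents. When $y$ feeds $x$, one unit of $h$ moves from $x$ to $y$. We keep $h\ge0$, and throughout we have $h\le r$ and
\begin{equation}\label{eq:feed}
h(x)+\#\{\text{vertices feeding }x\}+\#\{\text{earlier neighbours not fed by }x\}\ge r.
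\end{equation}

In stage $j=0,\ldots,k-1$ we make $h$ vanish on level $j$. The stage starts with a family $\cE_j$ of $j$-faces, sparse if $j\ge1$, such that no cell of size at least $j$ has been ordered except on these faces. Initially $\cE_0=\{\emptyset\}$.

For a $j$-face $F$ and $i\notin F$, call the faces $F-t+i$, $t\in F$, the \emph{sides} of $(F,i)$. Obtain $\cI_j$ from $\cE_j$ by adding each $j$-face independently with probability $q=1/\log d$. By Chernoff's bound we may assume that $\cI_j$ is sparse if $j\ge1$, and that for every $F$ there are at least $q^jd/2$ indices $i$ such that all sides of $(F,i)$ are in $\cI_j$.

\emph{Helpers of the first kind.} Order arbitrarily the unordered cells on faces in $\cI_j$. For each vertex $x$ on a face $F\in\cI_j$ we choose $h(x)$ distinct indices $i\notin F$, so that no side of $(F,i)$ is in $\cI_j$ and no face is a side for two choices. This is trivial if $j=0$. For $j\ge1$, each choice has $(1-o(1))d$ options, and a given $j$-face is a side of only $o(d)$ pairs $(F,i)$ with $F\in\cI_j$. Uniform choices therefore give the sides load $o(1)$, and Lemma~\ref{lem:select} applies. The resulting faces $F+i$ are distinct, and each $j$-face lies in $O(1)$ of them.

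For each choice, the helper $y=x+i$ feeds all its parents. The parents other than $x$ lie on $F+i$ or on sides of $(F,i)$, in distinct unordered cells. Order these cells, and the cell of $y$, so that these parents and $y$ are first. Each of these parents then starts with $h\ge r-j-1\ge1$, so it can be fed.

\emph{Helpers of the second kind.} Order the remaining $j$-cells arbitrarily. For each vertex $x$ on a $j$-face $F\notin\cI_j$ we choose $h(x)$ indices $i\notin F$, using the current value of $h(x)$. We require that all sides of $(F,i)$ are in $\cI_j$, and that the faces $F+i$ are distinct, form a sparse family, and were not used for the first kind. Each choice has at least $q^jd/2-O(1)$ options, and each $(j+1)$-face is an option for $O(1)$ choices. So Lemma~\ref{lem:select} applies again. The helper $y=x+i$ feeds $x$ and those of its parents that lie on $F+i$. As before, $y$ and the latter parents are made first in their cells.

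Now $h$ vanishes on level $j$. Let $\cE_{j+1}$ be the sparse family of all faces $F+i$ used in this stage. Each of them carries exactly one helper. After the last stage put $\cE=\cI_k=\cE_k$ and order the remaining cells arbitrarily. Feeding preserves the total of $h$, which proves (i).

For (ii), regard $h(x)$ of the seeds adjacent to $x$ as feeding $x$. By \eqref{eq:feed}, each of the vertices in question becomes infected once its feeders and its unfed earlier neighbours are infected. A vertex on a face in $\cI_j$ is fed only by seeds, by helpers of the first kind on level $j+1$, and possibly by the helper on its own face. Helpers of the first kind feed all their earlier neighbours, so they become infected in order of decreasing level.

Suppose now that all levels less than $j$, and all helpers on level $j$, are infected. Then the faces in $\cI_j$ become infected, if we take their cells by increasing weight and each cell in lexicographic order. If $j<k$, the helpers of the second kind on level $j+1$ follow, since their unfed parents lie on faces in $\cI_j$. After that the other $j$-faces become infected in the same way as those in $\cI_j$. Induction on $j$ proves (ii).
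\end{proof}

\subsection{Blocks and patterns}

We use two results on hypergraphs. The first is a form of a theorem of Alon and Yuster~\cite{AY}. It follows from~\cite[Theorem 1.2]{EGJ} with $\delta=1/2$ and the weight functions $e\mapsto|e\cap U|$.

\begin{prelem}\label{thm:nibble}
Fix $r\ge2$ and let $\Delta\to\infty$. Consider an $r$-uniform hypergraph with $\Delta^{O(1)}$ vertices, in which all degrees are $(1+o(1))\Delta$ and any two vertices lie in at most one edge. Given $\Delta^{O(1)}$ sets $U$ of vertices, each of size at least $\Delta^{2/3}$, there is a matching that covers all but $o(|U|)$ vertices of each $U$.
\end{prelem}

The second is a case of the existence theorem for designs, due to Keevash~\cite{Keevash}; see also Glock, K\"uhn, Lo and Osthus~\cite[Theorem 1.1]{GKLO}.

\begin{prelem}\label{thm:design}
For every $k\ge1$ and $p\in(0,1]$ there are $\varepsilon>0$ and $s_0$ such that the following holds for large $N$. Let $\cH$ be a $k$-uniform hypergraph on $N$ vertices. Suppose that for any $s\le s_0$ distinct $(k-1)$-sets $J_1,\ldots,J_s$ there are $(1\pm\varepsilon)p^sN$ vertices $u$ with $J_1+u,\ldots,J_s+u\in\cH$. Suppose also that for $0\le j<k$, the number of edges containing any $j$-set is divisible by $k+1-j$. Then $\cH$ decomposes into complete $k$-uniform hypergraphs on $k+1$ vertices.
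\end{prelem}

Let $N_\ell$ be the number of bags of weight $\ell$, and $N=\sum_\ell N_\ell$. Passing to a subsequence, we may assume that $N_\ell/N\to p_\ell>0$ for each $\ell$. Give each $k$-face a \emph{label}, equal to $\ell$ with probability $p_\ell$, and declare it \emph{early} or \emph{late} with probability $1/2$ each, all independently. These two attributes form its \emph{colour}, which is inherited by the cells on it.

Let $C$ be a sufficiently large constant. By Chernoff's bound and a union bound, we can fix a colouring with the following property.
\begin{itemize}
\item[(P)] Take any $s\le C$ distinct $(k-1)$-faces $J_1,\ldots,J_s$, any $s$ colours with labels $\ell_1,\ldots,\ell_s$, and any weight $\ell$. There are $(1+o(1))N_\ell\prod_{t=1}^s(p_{\ell_t}/2)$ indices $i\notin J_1\cup\cdots\cup J_s$ such that $G_i$ has a bag of weight $\ell$ and each $J_t+i$ has the $t$-th colour.
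\end{itemize}

The \emph{time} of a $k$-cell $T$ with label $\ell(T)$ is $w(T)+\ell(T)$. Thus if $T'\prec T$ are $k$-cells, then $T'$ has the same colour as $T$ and a smaller time. A \emph{block} is an $r$-cell $S$ whose facets are all early or all late, and which satisfies $\ell(S-a)=w(a)$ for every $a\in S$. All facets of a block $S$ have time $w(S)$.

\begin{lemma}\label{lem:pack}
Let $\cC$ be obtained from the set of all early $k$-cells of a given time, or of all late $k$-cells of a given time, by deleting a sparse family. Then there are blocks whose sets of facets are disjoint subsets of $\cC$ and cover all but a sparse subset of $\cC$.
\end{lemma}
\begin{proof}
The \emph{type} of $T$ is the multiset consisting of $\ell(T)$ and the weights of the bags of $T$. All facets of a block have the same type, and there are $O(1)$ types, so we may treat each type $\sigma$ separately.

Form a hypergraph on the cells of type $\sigma$ in $\cC$, whose edges are the sets of facets of blocks. Two cells lie in at most one edge. The blocks containing $T$ are the cells $T+u$ in which $w(u)=\ell(T)$ and each $T-a+u$, $a\in T$, has label $w(a)$ and is early or late as $T$ is. Only $o(d)$ of them have a deleted facet. By (P), every degree is therefore
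$$(1+o(1))N_{\ell(T)}\prod_{a\in T}\frac{p_{w(a)}}2=(1+o(1))\Delta,\qquad\text{where }\Delta=2^{-k}N\prod_{\ell\in\sigma}p_\ell=\Theta(d).$$
For each $(k-1)$-face $J$, consider the set of the $O(d)$ cells in the hypergraph whose faces contain $J$. Apply Theorem~\ref{thm:nibble} to those of these sets that have size at least $\Delta^{2/3}$. The uncovered cells form a sparse family.
\end{proof}

To deal with uncovered cells we attach small configurations to them. A \emph{pattern} consists of
\begin{itemize}
\item between $1$ and $r$ given $k$-cells, called \emph{anchors};
\item $O(1)$ \emph{new} bags of prescribed weights, to be chosen from distinct factors that are not used by the anchors;
\item a list of at most $C$ sets of $k$ bags, with prescribed colours, some of which are marked as \emph{claimed}.
\end{itemize}
Each listed set must consist of at least one new bag and a subset of a single anchor. Distinct listed sets must have distinct faces for every choice of the new bags. Where we prescribe only ``early'' or ``late'', the label is understood to be $0$.

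\begin{lemma}\label{lem:plant}
Let $\cB$ be a sparse family of $k$-faces. Consider a collection of patterns whose anchors form a sparse family, each cell being an anchor $O(1)$ times. Then the new bags can be chosen so that every listed set has its prescribed colour, and the faces of all the claimed sets are distinct, avoid $\cB$, and form a sparse family.
\end{lemma}
\begin{proof}
In each pattern choose the new bags one at a time. Choose each uniformly among those bags for which every listed set that it completes has the right colour and a face outside $\cB$. By (P) and the sparseness of $\cB$, there are always $\Omega(d)$ options.

Fix a $k$-face $F$. A claimed set with $s\ge1$ new bags can have face $F$ only if the face of its anchor contains a $(k-s)$-subset of $F$. This happens in $o(d^s)$ patterns, and in each of them the probability is $O(d^{-s})$. So $F$ has load $o(1)$, and Lemma~\ref{lem:select} applies.
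\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $\cE$, $h$ and $\cT$ from Proposition~\ref{prop:low}. There are $M$ \emph{units} in all: $h(x)$ at each vertex $x$ on a face in $\cE$, and one for each cell of $\cT$. We will \emph{charge} every unit to exactly one seed. Every seed receives $r$ units, except possibly one that receives between $1$ and $r-1$. So there will be at most $\lceil M/r\rceil$ seeds.

To seed a cell means to make an arbitrary vertex of it a seed. Whenever we select a block, we seed it and charge its facets to that seed. In every application of Lemma~\ref{lem:plant}, the family $\cB$ consists of $\cE$, all previously claimed faces, and the faces of the current anchors. There will be $O(1)$ applications, so $\cB$ stays sparse.

\medskip\noindent\textbf{Step 1: the early cells.}
For each time, apply Lemma~\ref{lem:pack} to the early cells of that time in $\cT$, and select the resulting blocks.

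We now serve \emph{requests} in rounds. A request consists of a unit and a vertex on level $k$. In the first round there are $h(x)$ requests at each vertex $x$ on a face in $\cE$, one for each of its units. There is also one request for each uncovered early cell of $\cT$, placed at any vertex of that cell.

For a request at a vertex $x$ of a cell $T$, take the pattern with anchor $T$ and one new bag $u$ of weight $0$, in which the $k$ sets $T-a+u$, $a\in T$, are late and claimed. Apply Lemma~\ref{lem:plant} to all the patterns of the round. If $u$ is in $G_i$, make the vertex $x+i$ of $T+u$ a seed, and charge to it the requested unit and the $k$ claimed cells. For every claimed cell $T'$ and every $k$-cell $T''\prec T'$, make a request for $T''$, at any of its vertices, in the next round. Since $w(T'')<w(T')\le w(T)$, there are only $O(1)$ rounds. No unit is charged twice, because every claimed face is late, lies outside $\cE$, and is claimed only once.

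We check that these seeds infect all levels less than $k$, all faces in $\cE$, all early cells, and all cells charged so far. Requests at the same vertex receive distinct seeds, since they claim distinct faces. So the first two assertions follow from Proposition~\ref{prop:low}(ii).

A requested cell $T\in\cT$ becomes infected as soon as all $k$-cells $T'\prec T$ are infected. Indeed, the requested vertex then has $k$ infected parents and an adjacent seed, and Lemma~\ref{lem:spread}(b) applies. By induction on weight, all requested late cells become infected. By induction on time, using Lemma~\ref{lem:spread}(c) for the blocks, so do all early cells. Finally, Lemma~\ref{lem:spread}(c) now applies to each cell $T+u$ above and infects the claimed cells.

\medskip\noindent\textbf{Step 2: the late cells of positive time.}
We treat the times $t\ge1$ in decreasing order. When we reach $t$, the late cells of time $t$ that are already charged lie on claimed faces, so they form a sparse family. Apply Lemma~\ref{lem:pack} to the uncharged late cells of time $t$ in $\cT$, and select the resulting blocks. Let $L_t$ be the sparse family left uncovered.

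For $T\in L_t$ choose $a\in T$ with $w(a)+\ell(T)\ge1$, which is possible as $t\ge1$. Take the pattern with anchor $T$ and two new bags $b,c$, whose prescribed weights satisfy
$$w(b)+w(c)=w(a)+\ell(T)-1 .$$
Put $R=T+b+c$. For $u\in R-a-c$, the set $R-a-u$ is claimed, and is to be late with label $w(u)$. Its time is then $w(R)-w(a)=t-1$. All other $k$-subsets of $R$, except $T$, are to be early.

Apply Lemma~\ref{lem:plant} to these patterns. The claimed cells are uncharged members of $\cT$, since they are late, have time $t-1$, and lie on faces outside $\cB$. Seed each $R$ and charge to it the $r$ cells of $\Gamma(R;a,b,c)$, which are $T$ and the claimed cells. We call this the \emph{exchange} for $T$.

\medskip\noindent\textbf{Step 3: the late cells of time zero.}
The units still uncharged are late cells of time $0$. They form a $k$-uniform hypergraph $\cH$ on the $N_0$ bags of weight $0$. It consists of all the $k$-sets of these bags that are late with label $0$, apart from a sparse family. By Lemma~\ref{lem:pack} there is a sparse $L_0\subseteq\cH$ such that $\cH\setminus L_0$ is a disjoint union of sets of facets of blocks. We do not select these blocks; we use only that $\cH\setminus L_0$ satisfies the divisibility condition of Theorem~\ref{thm:design}.

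Split $L_0$ into groups of size $r$ and at most one smaller group. Each group is the set of anchors of one pattern, in which all new bags have weight $0$. The pattern has a set $Z$ of $r$ new bags, and we assign distinct facets of $Z$ to the anchors.

For each anchor, write it as $\{a_1,\ldots,a_k\}$ and write its facet of $Z$ as $\{a_{2k+1},\ldots,a_{3k}\}$. Add new bags $a_{k+1},\ldots,a_{2k}$ and $c_1,\ldots,c_{2k}$, which are \emph{private} to this anchor. Put
$$T_i=\{a_{i+1},\ldots,a_{i+k}\}\quad(0\le i\le2k),\qquad S_i=T_i+c_i,\quad R_i=S_i+a_i\quad(1\le i\le 2k).$$
All facets of each $S_i$ are claimed, and are to be late with label $0$. The $k$-subsets of $R_i$ that contain $a_i$, other than $T_{i-1}$, are to be early.

These prescriptions are consistent. Every listed set except $T_{2k}$ contains a private bag, so different anchors list different sets. For a single anchor, a facet of $S_i$ either is $T_i$ or contains $c_i$, so the claimed sets are distinct. An early set in $R_i$ contains $a_i$ together with $c_i$ or $a_{i+k}$, and no claimed set contains either of these pairs. Finally, a set of bags of weight $0$ is determined by its face.

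Apply Lemma~\ref{lem:plant}. The claimed cells then lie in $\cH\setminus L_0$. Seed each $Z$ and charge to it the cells $T_{2k}$ of its anchors. Seed each $R_i$ and charge to it
$$\Gamma(R_i;a_i,a_{i+k},c_i)=\{T_{i-1}\}\cup\{\text{facets of }S_i\text{ other than }T_i\}.$$
This charges each cell of $L_0$ and each claimed cell exactly once.

Let $\cH'$ be what remains of $\cH$. It is obtained from $\cH\setminus L_0$ by deleting the disjoint sets of facets of the $S_i$, so it still satisfies the divisibility condition. Only sparse families have been deleted, so by (P) it satisfies the other condition of Theorem~\ref{thm:design} with $p=p_0/2$. Hence $\cH'$ decomposes into sets of facets of blocks, and we select these blocks. Every unit has now been charged as promised.

\medskip\noindent\textbf{Step 4: percolation.}
By Step 1, it remains to infect the late cells charged in Steps 2 and 3. If all bags of $X$ have weight $0$, then the only $k$-cells $\preceq X$ are subsets of $X$. So Lemma~\ref{lem:spread}(c) infects the cells of $\cH'$ and the facets of each $Z$, including every $T_{2k}$. Every $k$-subset of $R_i$ outside $\Gamma(R_i;a_i,a_{i+k},c_i)$ is early or equals $T_i$. Applying Lemma~\ref{lem:spread}(d) to $R_{2k},\ldots,R_1$ in turn, we find that all of $\cH$ becomes infected.

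We now prove the following statement by induction on $t\ge0$: all late cells of time at most $t$ become infected, except possibly those claimed in the exchanges for $L_{t+1}$. We have just proved it for $t=0$.

Let $t\ge1$, and consider the exchange $R$ for some $T\in L_t$. Let $T'\preceq R$ be a $k$-cell outside $\Gamma(R;a,b,c)$. There are three cases.
\begin{itemize}
\item $T'$ is early. Then it is infected by Step 1.
\item $T'\prec T''$ for a claimed cell $T''$ of this exchange. Then $T'$ has time at most $t-2$, and is infected by induction.
\item $T'\prec T$. Then $T'$ has time at most $t-1$. It lies on the face of an anchor in $L_t$, so it was not claimed in an exchange for $L_t$. Again it is infected by induction.
\end{itemize}
By Lemma~\ref{lem:spread}(d), the cells of $L_t$ and the cells claimed in their exchanges become infected. Now all late cells of time at most $t-1$ are infected, so Lemma~\ref{lem:spread}(c) infects the facets of the late blocks of time $t$. Every other late cell of time $t$ was infected in Step 1 or claimed in an exchange for $L_{t+1}$. This completes the induction.

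Thus all $k$-cells become infected, and Lemma~\ref{lem:spread}(a) infects the rest of $G$. \qed

\subsection{Hypercubes and tori}

Substituting \eqref{eq:B} into Theorem~\ref{thm:main} gives explicit values. We record those for equal side lengths.

\begin{corollary}
Fix $r\ge1$ and $n\ge3$. For all sufficiently large $d$,
\begin{align*}
m(Q_d,r)&=\left\lceil\frac1r\sum_{j=0}^{r-1}(r-j)\binom dj\right\rceil,\\
m(P_n^{\square d},r)&=\left\lceil\frac1r\sum_{j=0}^{r-1}(r-j)\binom dj(n-1)^j\right\rceil,\\
m(C_n^{\square d},r)&=\left\lceil\frac1r\sum_{\substack{i,j\ge0\\ 2i+j<r}}(r-2i-j)\binom di\binom{d-i}j(n-2)^j\right\rceil .
\end{align*}
\end{corollary}

The first line is the lower bound of Morrison and Noel. For $r=3$ it reads $\lceil d(d+3)/6\rceil+1$, in agreement with~\cite{MN}. For $r=4$ it reads $\lceil d(d^2+3d+14)/24\rceil+1$, which extends the result of~\cite{Noel} to all large $d$.

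\section{Concluding remarks}

Theorem~\ref{thm:main} needs a lower bound on $d$. A computer search reported in~\cite{MN} gives $m(Q_5,4)=14$, whereas $\lceil m_e(Q_5,4)/4\rceil=13$. Our proof gives no explicit value of $d_0$.

The bound on the order of the factors cannot be dropped for trees. For $G=K_{1,s}\square Q_{d-1}$ we have $m_e(G,2)=s+d+1$. On the other hand $m(G,2)\ge s$, since each copy of $Q_{d-1}$ over a leaf must contain a seed. So \eqref{eq:lower} is strict when $s>d+2$.

For complete factors no such bound is needed. Enlarging a factor $K_{r+1}$ to a bigger complete graph does not change the formula, and a percolating set remains percolating. Hence $d_0$ depends only on $r$ for all products of complete graphs. We do not know whether the same is true for tori and grids with arbitrarily long sides.

\end{document}
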